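# Price Competition under Arbitrary Comparability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the duopoly of Piccione and Spiegler (2012) for every comparability structure. Each firm chooses a price and a format in which to present it, and the two formats determine how many consumers compare prices. Earlier analyses characterize equilibrium for special classes of structures. We allow any finite sets of formats, asymmetric firms, and asymmetric strategies. First, all equilibria have the same profits and the same price distributions. Second, prices fall into finitely many segments, and cheaper segments use more comparable formats. With symmetric firms, a convex quadratic program gives an equilibrium, and we identify exactly which price distributions can arise. Third, if a firm can guarantee comparison with probability $v$, industry profit lies between $1-v$ and $\sqrt{1-v^2}$, and every value in this range occurs. Fourth, we find the worst case of transparency regulation. Making formats more comparable can raise industry profit from $\Pi$ to $\sqrt{\Pi(2-\Pi)}$, and no further.

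**Keywords:** limited comparability, price framing, price dispersion, all-pay contests, equilibrium uniqueness

## 1. Introduction

Sellers of nearly identical services often quote prices in different ways. One lender states an interest rate, and another combines a lower rate with a fee. One energy supplier charges by the unit, and another adds a standing charge. A consumer who cannot compare two quotes tends to stay with her current supplier. A firm therefore chooses how much competition to face when it chooses how to present its price.

Piccione and Spiegler (2012) provide the standard model of this choice. Two firms simultaneously select prices and *formats*, and a *comparability structure* gives the probability that a consumer compares each pair of formats. When comparability does not depend on which format the consumer sees first, they show that symmetric equilibria yield max-min profits exactly when the structure is *weighted regular*. This means that some lottery over formats makes the probability of comparison independent of the rival's format. They also solve structures with two symmetric categories of formats, and they show that easier comparison can raise profit.

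Without weighted regularity, prices and formats are correlated. To our knowledge, the general model has remained unsolved: it was not known whether it determines profit, or how large profit can be. We address two questions:

*Does an arbitrary comparability structure determine prices and profits, and what are they?*

*How far above the max-min level can profit rise, and how much can a transparency reform cost consumers?*

Our analysis combines two observations. Dividing profit by price turns the market into a contest for market share, and this contest is equivalent to a zero-sum game. The game depends on the unknown equilibrium profits, so this step alone does not give uniqueness. The second observation supplies what is missing. Consumers respond only to the ranking of prices, so any increasing transformation of one firm's prices has the same effect on shares as the inverse transformation of its rival's prices. Neither deviation can be profitable, and the two constraints together tie the firms' price distributions to each other.

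We obtain four results.

First, profits and price distributions are unique across all equilibria. This holds when firms have different formats and different pools of loyal consumers. In a symmetric market, asymmetric equilibria produce no new outcomes.

Second, the equilibrium has a simple shape. The reciprocal of price has a decreasing step density, and offers on cheaper steps are more comparable with one another. For symmetric markets, we express an equilibrium as the solution of a convex quadratic program, approximate profit in polynomial time, and characterize all price distributions that the model can generate.

Third, we determine the exact range of industry profit given its max-min level $e$. The range is $[e,\sqrt{e(2-e)}]$. If comparability is independent of order, the upper end falls to $\tfrac12\big(e+\sqrt{e(4-3e)}\big)$. A small obstacle to comparison can thus support profit of the order of its square root.

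Fourth, the same expressions are the exact limits on how much a reform can backfire. A reform that raises a single comparison probability can increase industry profit from 1% of the total surplus to more than 10%.

For *firms*, the results tie presentation to price position: deep discounts go with formats that invite comparison. For *empirical researchers*, they give a shape restriction on posted prices that can be tested without observing formats. For *regulators*, they identify a quantity that controls profit whatever the rest of the structure, namely the comparison probability that a firm can guarantee on its own.

## 2. Related Literature

We draw on work on price framing, on price dispersion, and on all-pay contests.

### 2.1. Price Framing and Consumer Confusion

The closest paper is Piccione and Spiegler (2012). The model is theirs, as are the zero-sum game in formats that determines max-min profit and the discovery that harmonizing formats can be anticompetitive. They also establish the connected price support of symmetric equilibria. Spiegler (2014) extends weighted regularity to a broader class of framing effects, and Spiegler (2016) surveys the field.

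Carlin (2009) studies a one-dimensional choice of price complexity. Chioveanu and Zhou (2013) analyze oligopoly with a simple and a complex frame. Chioveanu (2019) and Chioveanu et al. (2026) consider firms that differ in prominence. These papers solve particular specifications of confusion. Our results cover every specification for two firms, although they do not cover the oligopoly models in which a consumer compares many offers.

### 2.2. Captive Consumers and Price Dispersion

In Varian (1980), Burdett and Judd (1983), and Narasimhan (1988), firms randomize prices because some consumers compare offers and others do not. Baye et al. (1992) show that asymmetric equilibria can be numerous in such markets. Armstrong and Vickers (2022) study general patterns of consideration. In our setting the pattern is chosen together with prices, so a firm's cheap and expensive offers can face different numbers of captive consumers.

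### 2.3. All-Pay Contests

The connection between models of sales and all-pay auctions is well known (Baye et al. 2012). So is the equivalence between two-player constant-prize contests and zero-sum games, which is an instance of the strategic equivalence in Moulin and Vial (1978). Siegel (2014) and Einy et al. (2013) show that two asymmetrically informed bidders spend equally in classes of common-value all-pay auctions. Our Lemma 3 is an identity of this kind. Its proof does not require constructing an equilibrium, and it also yields the shape of the bid distribution.

## 3. Model Setup

### 3.1. Firms and Consumers

Two firms sell a homogeneous product at zero cost to a unit mass of consumers, each of whom values one unit at 1. We write $j$ for the rival of firm $i$. The firms simultaneously make *offers* $(p,x)\in[0,1]\times X_i$, where $p$ is a price and $X_i$ is a finite set of formats.

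If firm 1 uses format $x$ and firm 2 uses format $y$, a share $a_i(x,y)\ge0$ of consumers is captive to firm $i$. The remaining share,
$$c(x,y)=1-a_1(x,y)-a_2(x,y)\ge 0,$$
buys at the lower price. When prices are equal, firm 1 receives a fraction $\theta(x,y)\in[0,1]$ of these consumers. Firm $i$'s market share is $s_i$, so $s_1+s_2=1$, and its profit is $p_is_i$.

Equilibrium means Nash equilibrium in mixed strategies. We write $u_i$ for equilibrium profit and $\Pi=u_1+u_2$ for industry profit. Every consumer buys, so consumer surplus is $1-\Pi$.

Let $\alpha_i$ be the largest expected captive share that firm $i$ can secure with a lottery over formats. Firm $i$ can earn at least $\alpha_i$ by charging 1. By the minimax theorem, firm $j$ has a lottery that holds firm $i$'s expected captive share to at most $\alpha_i$, whichever format firm $i$ uses.

**Assumption 1 (No secure monopoly).** $\alpha_1<1$ and $\alpha_2<1$.

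If $\alpha_i=1$, firm $i$ takes the whole market at price 1 and its rival's price is indeterminate. We maintain Assumption 1 throughout.

### 3.2. Comparability Structures

A market is *symmetric* if $X_1=X_2=X$, $a_1(x,y)=a_2(y,x)\equiv a(x,y)$, and $\theta(x,y)+\theta(y,x)=1$. We then write $\alpha$ for $\alpha_1=\alpha_2\le\tfrac12$, so Assumption 1 holds automatically.

The model of Piccione and Spiegler (2012) is a symmetric market. Each firm is the default option of half the consumers. A consumer whose default uses format $x$ compares it with a rival offer in format $y$ with probability $\pi(x,y)$, and she switches if that offer is strictly cheaper. Thus $a(x,y)=(1-\pi(x,y))/2$. We call any matrix $\pi\in[0,1]^{X\times X}$ a *comparability structure*. It is *order independent* if $\pi(x,y)=\pi(y,x)$. Its *guaranteed comparability* is
$$v=\max_{\mu\in\Delta(X)}\ \min_{x\in X}\ \sum_y\pi(x,y)\mu(y).$$
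Max-min industry profit is $2\alpha=1-v$.

### 3.3. Neutral-Format Benchmark

The following case reduces to the duopoly of Varian (1980) and is a special case of weighted regularity.

**Lemma 1 (Benchmark).** *Suppose that some format $z$ satisfies $\pi(x,z)=\pi(z,x)=v\in(0,1)$ for all $x$. There is an equilibrium in which both firms use $z$ and draw prices from*
$$G(p)=1-\frac{(1-v)(1-p)}{2vp},\qquad \frac{1-v}{1+v}\le p\le1 .$$
*Industry profit is $1-v$.*

Here neither firm can influence comparison, and competition drives profit to its max-min level. In general, a firm wants to be compared when it is cheap and to avoid comparison when it is expensive. The next section allows for this.

## 4. General Markets

### 4.1. Equilibrium Characterization

Fix candidate profits $u_1,u_2>0$. Let $\rho=u_1/u_2$, $\gamma_1=\rho$, and $\gamma_2=1$. We represent a positive price $p$ by the *bid*
$$b=u_2\left(\frac1p-1\right)\ge0 .$$
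A higher bid is a lower price. For a strategy profile $\sigma$, let $B_i$ be firm $i$'s random bid and $F_i$ its distribution. Let $s_i(b,x;\sigma_j)$ be firm $i$'s expected share from bid $b$ and format $x$.

Define $\Gamma(\rho)$ as the zero-sum game in which each firm chooses a boundedly supported distribution over bids and formats, and firm 1 receives $\mathbb E[s_1-\rho B_1+B_2]$.

**Lemma 2 (Contest form).** *A profile $\sigma$ is an equilibrium with profits $u_1,u_2>0$ if and only if its prices are almost surely positive and, for each $i$,*
$$s_i(b,x;\sigma_j)\le u_i+\gamma_i b\quad\text{for all }(b,x),\ \text{with equality }\sigma_i\text{-almost surely}.\tag{1}$$
*In that case $\sigma$ is a saddle point of $\Gamma(\rho)$.*

**Lemma 3 (Balance).** *At every saddle point of $\Gamma(\rho)$, the measures $\rho\,dF_1$ and $dF_2$ coincide on $(0,\infty)$. Moreover, $F_1$ and $F_2$ are concave on $[0,\infty)$.*

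Lemma 3 says that the firms spend the same amount at every bid level. Firm 1 can gain share by raising its bids slightly in some range, and firm 2 can lose exactly the same share by lowering its bids in that range. If the two changes involved different amounts of spending, one of the firms could profit from its change or from the reverse one.

The lemmas lead to our main result.

**Proposition 1.** *An equilibrium exists, and the following statements hold.*

*(i) **Uniqueness.** All equilibria have the same profits and the same price distribution for each firm. If $\alpha_1+\alpha_2>0$, both profits are positive. Otherwise, both firms charge zero.*

*(ii) **Interchangeability.** The set of equilibria is a product of two convex sets. When profits are positive, it is the set of saddle points of $\Gamma(u_1/u_2)$, and firm $i$'s market share is $(1+u_i-u_j)/2$.*

*(iii) **Symmetry.** In a symmetric market, $u_1=u_2$, and any strategy played in any equilibrium forms a symmetric equilibrium with itself.*

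A higher candidate profit makes a firm less willing to cut its price, which acts as a higher bidding cost in the contest. We show that a higher relative cost lowers that firm's contest payoff and raises its rival's. At most one profit ratio can therefore reproduce itself. Given that ratio, saddle points are interchangeable, so Lemma 3 links firm 1's bids in one equilibrium to firm 2's bids in any other.

Format choices need not be unique. For example, a format may have an exact duplicate. Proposition 1 shows that such multiplicity never affects prices or welfare.

### 4.2. Pricing Implications

Define *local comparability* at price $p$ as the expectation of $c(x,y)$ when each firm draws its format conditional on charging $p$.

**Proposition 2.** *Suppose $\alpha_1+\alpha_2>0$, and let $G_i$ be firm $i$'s equilibrium price distribution.*

*(i) The measures $u_1\,dG_1$ and $u_2\,dG_2$ coincide on $(0,1)$. They have no atoms there. The supports of $G_1$ and $G_2$ are a common interval $[\underline p,1]$, possibly a single point.*

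*(ii) On $(1,1/\underline p)$, the density of $1/p$ is a decreasing step function with at most $(2^{|X_1|}-1)(2^{|X_2|}-1)$ steps.*

*(iii) Local comparability is almost everywhere constant on each step, and it is strictly higher on cheaper steps.*

*(iv) There is an equilibrium in which each firm's format lottery is constant on each step.*

Part (iii) orders formats by price even though the model has no exogenous notion of complexity. Part (iv) shows that an equilibrium has a finite description: a list of price segments, with one format lottery per firm for each segment and for the price 1.

## 5. Symmetric Markets

In a symmetric market with $\alpha>0$, each firm earns some $u>0$, and $\rho=1$. Let $T$ be the mean equilibrium bid. Each firm's share is $\tfrac12$, so (1) gives
$$u=\tfrac12-T,\qquad \Pi=1-2T.\tag{2}$$

### 5.1. Equilibrium Characterization

Local comparability can take only finitely many values, and these can be listed from the primitives. Only the probability assigned to each format at each value remains unknown. Appendix A.1 defines the list $K^*$ and, for any finite set $K\subset[0,1]$ containing 0, a convex quadratic program $\mathrm{QP}(K)$ with $|K||X|+1$ variables.

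**Proposition 3.** *Consider a symmetric market with $\alpha>0$.*

*(i) The value of $\mathrm{QP}(K^*)$ is $\tfrac12$, and each optimal solution describes a symmetric equilibrium.*

*(ii) An optimal solution of $\mathrm{QP}(\{0,\tfrac1N,\dots,1\})$ determines $\Pi$ to within $2/\sqrt N$. With rational data, industry profit can therefore be approximated to within $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.*

The set $K^*$ has at most $2^{|X|}$ elements. Part (i) is thus an exact solution, and part (ii) is the practical one when formats are numerous.

### 5.2. Pricing Implications

The shape in Proposition 2 and one bound on slopes are the only restrictions that the model places on prices.

**Proposition 4.** *Let $G$ be a distribution on $(0,1]$, and let $Y$ be the quantile function of $1/p$ under $G$. Then $G$ is the equilibrium price distribution of some symmetric market if and only if*

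*(i) $Y$ is convex and piecewise linear with finitely many pieces, and $Y(0)=1$; and*

*(ii) every slope of $Y$ is at most $2\int_0^1Y$.*

*In that case, industry profit is the harmonic mean $1/\int_0^1Y$ of posted prices, and $G$ arises from an order-independent comparability structure.*

The benchmark in Lemma 1 corresponds to a linear $Y$. Convexity of $Y$ reveals that comparability varies with price. The last statement implies that price data alone cannot detect order dependence.

### 5.3. Profit and Welfare Implications

For $e\in[0,1]$, define
$$\Phi(e)=\sqrt{e(2-e)},\qquad \Psi(e)=\frac{e+\sqrt{e(4-3e)}}{2}.$$

**Proposition 5.** *Fix $v\in[0,1]$ and let $e=1-v$.*

*(i) Across comparability structures with guaranteed comparability $v$, the set of equilibrium industry profits is exactly $[e,\Phi(e)]$.*

*(ii) Across order-independent structures with guaranteed comparability $v$, it is exactly $[e,\Psi(e)]$.*

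*Three formats suffice to attain each value.*

Since $\Phi(1-v)=\sqrt{1-v^2}$, consumer surplus lies between $1-\sqrt{1-v^2}$ and $v$.

When $e$ is small, the upper bounds have order $\sqrt e$, far above the max-min level. In the extremal markets, each firm charges the monopoly price in an opaque format with probability of order $\sqrt e$. This is attractive because the rival occasionally does the same, and two opaque offers are never compared. The loss to consumers then greatly exceeds the share of consumers whom a firm could hold captive on its own.

## 6. Regulation and Market Structure

A *reform* replaces $\pi$ with a structure $\pi'\ge\pi$, so that no comparison becomes harder. By Proposition 1, its effect on profit is well defined.

**Proposition 6.** *Let $\Pi$ and $\Pi'$ be industry profit before and after a reform.*

*(i) Every reform satisfies $\Pi'\le\Phi(\Pi)$.*

*(ii) If $\pi'$ is order independent, then $\Pi'\le\Psi(\Pi)$.*

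*For every $\Pi\in(0,1)$, both bounds are attained, the second by two order-independent structures that differ in one entry. The largest possible losses of consumer surplus are $\sqrt2-1$ in case (i) and $\tfrac13$ in case (ii). In both cases the ratio $\Pi'/\Pi$ is unbounded.*

The loss of $\tfrac13$ occurs with formats $(H,M,L)$ and
$$\pi=\begin{pmatrix}0&1/3&2/3\\1/3&2/3&2/3\\2/3&2/3&2/3\end{pmatrix},\qquad \pi'=\begin{pmatrix}0&1/3&2/3\\1/3&2/3&2/3\\2/3&2/3&1\end{pmatrix}.$$
Before the reform, $L$ is neutral and $\Pi=\tfrac13$. The reform makes two offers in format $L$ fully comparable. Expensive offers then move to the other formats. Each firm uses $H$ at price 1, $M$ at prices in $[\tfrac35,1]$, and $L$ at prices in $[\tfrac38,\tfrac35]$, each with probability $\tfrac13$. Industry profit doubles.

One may wish to require that identical formats are always compared. Appendix B shows that the bounds in Propositions 5 and 6 can still be approached arbitrarily closely under the restriction $\pi(x,x)=1$.

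The results extend to many firms if consumers continue to see two offers.

**Proposition 7.** *Let $n\ge3$ firms compete. Suppose that each consumer meets a uniformly random pair of firms and chooses between them as in a symmetric duopoly with $\alpha>0$. An equilibrium exists. In every equilibrium, each firm uses the duopoly price distribution, and industry profit equals its duopoly value.*

Uniqueness can fail without pairwise comparison. Take three firms and two formats, and suppose that consumers consider only the firms using the majority format. They split evenly among these firms if that format is 1, and they buy from the cheapest if it is 2. All firms charging 1 in format 1 is an equilibrium, and so is all firms charging 0 in format 2.

Uniqueness can also fail without full market coverage. The same two equilibria arise with two firms if consumers buy nothing when the formats differ.

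## 7. Conclusion

A duopoly with endogenous comparability has a unique equilibrium outcome, however intricate the relations among its formats. Prices form finitely many segments ordered by comparability. In symmetric markets, the outcome solves a convex program, and guaranteed comparability determines the exact range of possible profits.

For *firms*, each price segment has its own format mix, with the most comparable offers at the lowest prices. For *empirical researchers*, the convexity in Proposition 4 offers a test of the model, and the harmonic mean of prices measures profit. For *regulators*, easier comparison among a subset of offers can be costly to consumers. Raising guaranteed comparability, in contrast, lowers the worst-case profit.

Several questions remain open. First, our proof uses a common marginal cost and costless formats, and we do not know how far uniqueness extends beyond these assumptions. Second, the three-firm example rules out a general oligopoly theorem, but particular models in which consumers compare many offers may still have unique outcomes. Third, our exact program can be exponentially large, and we have not determined whether an exact equilibrium can be computed in polynomial time.

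## Appendix A. Technical Details

### A.1. The Quadratic Program

In a symmetric market, the matrix $c$ is symmetric. For $z\in\mathbb R_+^X$, write $|z|=\sum_xz_x$. Let
$$K^*=\{0\}\cup\big\{1/|z|:\ z\in\mathbb R^X_+\setminus\{0\},\ (cz)_x=1\text{ whenever }z_x>0\big\}.$$
If $z$ and $z'$ satisfy this condition and have the same support, then $|z|=z^\top cz'=|z'|$. Hence $|K^*|\le2^{|X|}$. Also $|z|=z^\top cz\le|z|^2$, so $K^*\subset[0,1]$.

Given $K=\{0=\kappa_0<\dots<\kappa_N\le1\}$, the variables are $w\in\mathbb R$ and $m_0,\dots,m_N\in\mathbb R_+^X$ with $\sum_k|m_k|=1$. Put
$$b_k=\sum_{l\le k}\kappa_l|m_l|,\qquad T(m)=\frac12\sum_{k=1}^N(\kappa_k-\kappa_{k-1})\Big(\sum_{l\ge k}|m_l|\Big)^2 .$$
Program $\mathrm{QP}(K)$ minimizes $w+T(m)$ subject to
$$\sum_y\Big[a(x,y)\sum_{l=0}^Nm_{l,y}+c(x,y)\sum_{l=0}^km_{l,y}\Big]\le w+b_k\qquad(x\in X,\ 0\le k\le N).\tag{3}$$
A solution describes the strategy $\sigma(m)$ that puts mass $m_{0,y}$ on bid 0 with format $y$. For $k\geq1$, it spreads mass $m_{k,y}$ uniformly over $[b_{k-1},b_k]$ with format $y$. The corresponding prices are $w/(w+b)$.

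### A.2. Extremal Structures

Fix $v\in(0,1)$ and $e=1-v$. Rows of each matrix are indexed by the default format.

*Structure I.* For $\ell\in(0,v]$, let $h=\sqrt{e\ell(1-\ell)/v}$ and $\zeta=v-e\ell/h$. The inequality $\ell\le v$ is equivalent to $e\ell\le v(1-\ell)$, which gives $h\le1-\ell$ and $\zeta\in[0,v]$. On formats $(H,M,L)$, set
$$\pi=\begin{pmatrix}0&\zeta&v\\ \zeta&v&v\\ v&v&1\end{pmatrix}.$$

*Structure II.* Let $\alpha=e/2$, $\beta=1-\alpha$, and $h\in[\alpha/\beta,\sqrt{\alpha/\beta}]$. On formats $(H,L,Z)$, set
$$\pi=\begin{pmatrix}0&\beta(1-h)&v\\ \beta(1-h)&\beta&v\\ 1&1&v\end{pmatrix}.$$
Here $\beta(1-h)\le\beta-\alpha=v$.

In both structures, the last column is at least $v$ and the first row is at most $v$. Guaranteed comparability therefore equals $v$.

## Appendix B. Proofs of Statements

For an increasing homeomorphism $\varphi$ of $[0,\infty)$, let $\varphi\sigma_i$ be the strategy obtained by applying $\varphi$ to the bids of $\sigma_i$ and retaining its formats. For a number $t>0$, let $t\sigma_i$ multiply all bids by $t$. Shares depend on bids only through their order. Hence, for any two strategies,
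$$s_1(\varphi\sigma_1,\sigma_2)+s_2(\sigma_1,\varphi^{-1}\sigma_2)=1.\tag{4}$$
In a symmetric market, $s(\tau,\sigma)$ denotes the share of a firm that plays $\tau$ against $\sigma$.

*Proof of Lemma 1.* Against the stated strategy, an offer in any format with a price $p$ in the support has share $(1-v)/2+v(1-G(p))=(1-v)/(2p)$. It earns $(1-v)/2$. A price below the support attracts no additional consumers. ∎

*Proof of Lemma 2.* A profile is an equilibrium with profits $u_i$ exactly when $p\,s_i\le u_i$ for every offer of each firm, with equality almost surely. Positive profit excludes a zero price. Dividing by $p$ and using $u_i/p=u_i+\gamma_ib$ gives (1).

Equality in (1) implies $\gamma_iB_i\le1$, so bids are bounded. By (1), $\sigma_i$ maximizes $\mathbb E[s_i-\gamma_iB_i]$ against $\sigma_j$. Because $s_1+s_2=1$, these are the two saddle-point conditions. ∎

*Proof of Lemma 3.* At a saddle point, firm 1 cannot gain by playing $\varphi\sigma_1$, and firm 2 cannot gain by playing $\varphi^{-1}\sigma_2$. Adding these conditions and using (4) gives
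$$\rho\,\mathbb E[\varphi(B_1)-B_1]+\mathbb E[\varphi^{-1}(B_2)-B_2]\ge0.\tag{5}$$

**Step 1: Balance.** Let $\xi$ be continuously differentiable with compact support in $(0,\infty)$. For small $|\varepsilon|$, the map $\varphi(b)=b+\varepsilon\xi(b)$ is an increasing homeomorphism, and $\varphi^{-1}(b)=b-\varepsilon\xi(b)+o(\varepsilon)$ uniformly in $b$. Applying (5) with both signs of $\varepsilon$ yields $\rho\,\mathbb E\xi(B_1)=\mathbb E\xi(B_2)$. Thus $\rho\,dF_1=dF_2$ on $(0,\infty)$.

**Step 2: Concavity.** Fix $0<l<r$. Let $\varphi_k$ be the identity outside $[l,r]$, and on $[l,r]$ let
$$\varphi_k(b)=l+(r-l)\Big(\frac{b-l}{r-l}\Big)^{1/k}.$$
On $(l,r)$, we have $\varphi_k\to r$ and $\varphi_k^{-1}\to l$. Step 1, inequality (5), and bounded convergence give
$$\int_{(l,r)}(l+r-2b)\,dF_2(b)\ge0.\tag{6}$$
Suppose $F_2$ has an atom of mass $m>0$ at $z>0$. With $l=z-2\eta$ and $r=z+\eta$, the integral equals $-m\eta+o(\eta)$ as $\eta\downarrow0$, contradicting (6). Hence $F_2$ is continuous on $(0,\infty)$. Integration by parts turns (6) into
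$$\frac1{r-l}\int_l^rF_2(b)\,db\ge\frac{F_2(l)+F_2(r)}2 .$$
If $F_2$ lay strictly below one of its chords at some point, this inequality would fail on the maximal interval around that point on which it does so. Therefore $F_2$ is concave on $(0,\infty)$, and by right continuity on $[0,\infty)$. Step 1 gives the same conclusion for $F_1$. ∎

*Proof of Proposition 1.*

**Step 1: Existence.** We use the following result (Reny 1999, Proposition 5.1 and Corollary 5.2, together with Monteiro and Page 2007, Theorem 1). A game with compact metric action spaces and bounded Borel payoffs has a mixed equilibrium if the sum of payoffs is upper semicontinuous and the game is uniformly payoff secure. The latter condition requires that, for each own action $o$ and each $\varepsilon>0$, some action $o'$ has this property: every rival action $\omega$ has a neighborhood against which $o'$ earns at least the payoff of $o$ against $\omega$, less $\varepsilon$.

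Here the sum of payoffs is $p_1a_1+p_2a_2+c\min\{p_1,p_2\}$, which is continuous. For $o=(p,x)$, take $o'=((p-\varepsilon)^+,x)$. The requirement is immediate if $p\le\varepsilon$. Otherwise, if the rival's price is at least $p$, then $o'$ wins all comparing consumers throughout a neighborhood in which the rival's format is fixed. If the rival's price is below $p$, then $o$ sells only to captive consumers, whom $o'$ retains. In either case the loss is at most $\varepsilon$.

**Step 2: When profits are positive.** Let $\mu_i$ be a format lottery that holds firm $j$'s expected captive share to at most $\alpha_j$. By charging $p$ with $\mu_i$, firm $i$ obtains a share of at least $(1-\alpha_j)\Pr(p_j>p)$.

If $u_i=0$, Assumption 1 therefore forces $p_j=0$ almost surely. Then $u_j=0$, and likewise $p_i=0$. Since $u_i\ge\alpha_i$, both profits are positive whenever $\alpha_1+\alpha_2>0$.

Now let $\alpha_1=\alpha_2=0$, and suppose that both profits are positive. Applying (1) to $\mu_1$ and $\mu_2$ gives $\Pr(B_2<b)\le u_1+\rho b$ and $\Pr(B_1<b)\le u_2+b$. Integrating the tails yields
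$$\rho\,\mathbb EB_1+\mathbb EB_2\ \ge\ \frac{\rho(1-u_2)^2}{2}+\frac{(1-u_1)^2}{2\rho}\ \ge\ (1-u_1)(1-u_2)\ >\ 1-u_1-u_2 .$$
But taking expectations in (1) and adding shows that the left side equals $1-u_1-u_2$. Thus both firms charge zero in this case.

A profile with zero prices is an equilibrium exactly when each firm's lottery leaves its rival no captive consumers in any format. These profiles form a product of convex sets. For Steps 3 and 4, assume $\alpha_1+\alpha_2>0$.

**Step 3: The profit ratio is unique.** For an equilibrium $\sigma$, Lemma 3 allows us to define $T=\rho\,\mathbb EB_1=\mathbb EB_2$. By (1),
$$s_i(\sigma)=u_i+T,\qquad u_1+u_2+2T=1.\tag{7}$$
Let $\sigma'$ be another equilibrium, expressed in its own bids, with corresponding quantities $u_i'$, $\rho'$, and $T'$. Suppose $r=\rho/\rho'<1$.

For $t>0$, condition (1) for the two equilibria gives
$$s_1(t\sigma_1',\sigma_2)\le u_1+trT',\qquad s_2(\sigma_1',t^{-1}\sigma_2)\le u_2'+T/t .$$
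By (4), the left sides sum to one. Interchanging the equilibria gives a second inequality, so for all $t,t'>0$,
$$1\le u_1+u_2'+trT'+T/t,\tag{8}$$
$$1\le u_1'+u_2+t'T/r+T'/t'.\tag{9}$$

First take $t=t'=1$. Adding (8) and (9) and using (7) gives $T+T'\le rT'+T/r$, which is equivalent to $rT'\le T$. Then (8) gives $1\le u_1+u_2'+2T$, so $u_2\le u_2'$.

Next take $t=1/r$ and $t'=r$. Adding gives $T+T'\le rT+T'/r$, which is equivalent to $rT\le T'$. Then (8) gives $1\le u_1+u_2'+2T'$, so $u_1'\le u_1$.

Together these imply $\rho'\le\rho$, a contradiction. All equilibria therefore have the same ratio $\rho$.

**Step 4: The outcome is unique.** Fix an equilibrium $\sigma$, and let $\tau$ be any saddle point of $\Gamma(\rho)$. Saddle points of a zero-sum game are interchangeable, so $(\sigma_1,\tau_2)$ and $(\tau_1,\sigma_2)$ are saddle points as well. By Lemma 3, the bid distributions of $\tau_i$ and $\sigma_i$ agree on $(0,\infty)$, and hence everywhere. In particular, $\tau$ has the same $T$.

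By Lemma 3 again, the value of $\Gamma(\rho)$ equals firm 1's share at any saddle point. Hence $s_i(\tau)-T=s_i(\sigma)-T=u_i$. Since $\tau_i$ is a best response, $\tau$ satisfies (1) with the profits $u_1,u_2$, and it defines an equilibrium.

Conversely, by Step 3 and Lemma 2, every equilibrium is such a saddle point when expressed in its own bids. By (7), its profits are $u_1,u_2$. It therefore has the same map from bids to prices and the same price distributions. Saddle points form a product of convex sets, and (7) gives the market shares. This proves (i) and (ii).

**Step 5: Symmetric markets.** If $(\sigma_1,\sigma_2)$ is an equilibrium, so is $(\sigma_2,\sigma_1)$. Part (i) gives $u_1=u_2$, and part (ii) shows that $(\sigma_1,\sigma_1)$ and $(\sigma_2,\sigma_2)$ are equilibria. ∎

*Proof of Proposition 2.* By Lemma 3, each $F_i$ has a nonincreasing density $f_i$ on $(0,\infty)$, with $f_2=\rho f_1$. These densities are positive on a common bounded interval $(0,\bar b)$, possibly empty, and vanish beyond it. This proves (i).

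Let $g_{i,x}$ be the density of firm $i$'s positive bids in format $x$, so that $\sum_xg_{i,x}=f_i$. For $b>0$, the share $s_1(b,x;\sigma_2)$ is absolutely continuous, with derivative $\sum_yc(x,y)g_{2,y}(b)$ almost everywhere. For almost every $b$ with $g_{1,x}(b)>0$, equality holds in (1), so $b$ maximizes $s_1-\rho b$. The same argument applies to firm 2. Thus, for almost every $b\in(0,\bar b)$,
$$\sum_yc(x,y)g_{2,y}(b)=\rho\ \text{ if }g_{1,x}(b)>0,\qquad \sum_xg_{1,x}(b)c(x,y)=1\ \text{ if }g_{2,y}(b)>0.\tag{10}$$

Suppose that two such bids $b,b'$ have the same pair of format supports. Evaluating $g_1(b)^\top c\,g_2(b')$ with each equation in (10) gives $\rho f_1(b)=f_2(b')$, that is, $f_2(b)=f_2(b')$. Outside a null set, the monotone function $f_2$ therefore takes at most one value for each pair of nonempty supports. Bids are affine in $1/p$, so (ii) follows.

Local comparability is
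$$\frac{g_1(b)^\top c\,g_2(b)}{f_1(b)f_2(b)}=\frac1{f_1(b)},\tag{11}$$
which proves (iii).

For (iv), replace each $g_{i,x}$ by its average on each step. Bid distributions do not change. Each firm's share from any format is unchanged at bid 0, in the limit $b\downarrow0$, at the positive endpoints of steps, and above $\bar b$. Within each step it is now affine in $b$. The inequality in (1) therefore still holds everywhere.

Under the new profile, each firm's expected share is consequently at most $u_i+T$. These bounds sum to one, so both hold with equality. The new profile satisfies (1). ∎

The next result is used for approximation.

**Lemma B.1.** *In a symmetric market with $\alpha>0$, let $T$ be the mean equilibrium bid. Suppose that a boundedly supported strategy $\sigma'$ with mean bid $T'$ satisfies $s(b,x;\sigma')\le b+\tfrac12-T'+\eta$ for all $(b,x)$. Then $(\sqrt T-\sqrt{T'})^2\le\eta$.*

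*Proof.* Let $\sigma$ be a symmetric equilibrium strategy. By (1), (2), and (4), for all $t>0$,
$$1=s(t\sigma,\sigma')+s(t^{-1}\sigma',\sigma)\le\big(tT+\tfrac12-T'+\eta\big)+\big(T'/t+\tfrac12-T\big).$$
Taking the infimum over $t$ gives $T+T'\le2\sqrt{TT'}+\eta$. ∎

*Proof of Proposition 3.* The bid quantile function of $\sigma(m)$ is
$$Q(q)=\sum_{k=1}^N(\kappa_k-\kappa_{k-1})\Big(q-1+\sum_{l\ge k}|m_l|\Big)^+.$$
Its mean is $T(m)$, and $T(m)\le\tfrac12$ because its slopes are at most one.

The left side of (3) is the share of format $x$ against $\sigma(m)$ in the limit as the bid decreases to $b_k$. This share is affine between consecutive breakpoints and constant above $b_N$. A tie at 0 gives no more than the limit from above. Hence (3) is equivalent to
$$s(b,x;\sigma(m))\le w+b\quad\text{for all }(b,x).\tag{12}$$
Integrating against $\sigma(m)$ gives $\tfrac12\le w+T(m)$.

(i) Take a symmetric equilibrium and average it as in Proposition 2(iv). By (10) and (11), the local comparability of each step belongs to $K^*$ and equals the reciprocal of the bid density. The averaged strategy is therefore some $\sigma(m)$. With $w=u$, it is feasible and has objective value $\tfrac12$.

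Conversely, at any solution with value $\tfrac12$, inequality (12) holds with equality almost surely. Constraint (3) with $k=0$ gives $w\ge\alpha>0$. Lemma 2 then shows that the solution is an equilibrium with profit $w$.

(ii) Start with an optimal solution from (i). Round each level $\kappa_k$ up to the grid, and add together the mass vectors assigned to the same grid point. At each new breakpoint, the cumulative masses equal those at an old breakpoint, while the bid is weakly higher. Thus (3) still holds with $w=u$.

Each slope of $Q$ increases by at most $1/N$, so the mean bid increases by at most $1/(2N)$. An optimal grid solution consequently satisfies $w+T(m)\le\tfrac12+1/(2N)$. By (12) and Lemma B.1,
$$|T-T(m)|\le\big(\sqrt T+\sqrt{T(m)}\big)/\sqrt{2N}\le1/\sqrt N .$$
Hence $|\Pi-(1-2T(m))|\le2/\sqrt N$. Convex quadratic programs with rational data and linear constraints can be solved exactly in polynomial time (Kozlov et al. 1980). Taking $N=\lceil4/\varepsilon^2\rceil$ completes the proof. ∎

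*Proof of Proposition 4.*

**Step 1: Necessity.** Prices are positive, so $\alpha>0$ by Proposition 1. The bid quantile function is $Q=u(Y-1)$. It is zero on the quantiles occupied by the atom at bid 0, if there is one. Thereafter, by Proposition 2 and (11), it is piecewise linear with increasing slopes that are at most one. Equation (2) gives $u\int Y=u+T=\tfrac12$. These facts imply (i), (ii), and the profit formula.

**Step 2: Sufficiency.** Set $u=1/(2\int Y)$ and $Q=u(Y-1)$. Conditions (i) and (ii) give a finite representation
$$Q(q)=\sum_kd_k(q-h_k)^+,\qquad d_k>0,\quad\sum_kd_k\le1,\quad h_k\in[0,1).$$
If the sum is empty, take $\pi\equiv0$. Otherwise, let the formats be the intervals into which the points $h_k$ divide $[0,1]$. Let $x(q)$ be the interval containing $q$.

Define $\pi_k(x,y)$ to be 0 if both intervals lie below $h_k$, 1 if both lie above it, and $1-h_k$ otherwise. Set $\pi=\sum_kd_k\pi_k$. Consider the strategy that draws $q$ uniformly and uses bid $Q(q)$ with format $x(q)$. Its mean bid is $T=\sum_kd_k(1-h_k)^2/2=\tfrac12-u$.

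Let $R_k(q,x)=\tfrac12\int_0^1\pi_k(x,x(r))\operatorname{sgn}(q-r)\,dr$. Integration gives
$$R_k(q,x)=(q-h_k)^+-\tfrac12(1-h_k)^2-\begin{cases}h_k(q-h_k)^+&\text{if }x\text{ lies below }h_k,\\(1-h_k)(h_k-q)^+&\text{if }x\text{ lies above }h_k.\end{cases}$$
A positive bid $Q(q)$ in format $x$ has share $\tfrac12+\sum_kd_kR_k(q,x)$. This is at most $\tfrac12+Q(q)-T=u+Q(q)$, with equality when $q\in x$.

Bids above $Q(1)$ gain no further share, and bid 0 obtains no more than the limit from above. If the strategy has an atom at 0, that atom uses the lowest interval $x$, for which $\pi(x,x)=0$. It then attains the limit, which equals $u$. Thus (1) holds. ∎

*Proof of Proposition 5.* The lower bound follows from $u\ge\alpha=e/2$. If $v=1$, Proposition 1 gives $\Pi=0$. If $v=0$, the lower bound gives $\Pi=1$. Assume $0<v<1$, and let $\mu$ attain the maximum that defines $v$. Let $F$ be the equilibrium bid distribution.

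**Step 1: The general upper bound.** Put $\beta=1-\alpha$. A firm using $\mu$ obtains an expected share of at least $\beta$ against any cheaper bid, that is, any higher price. Condition (1) and right continuity give $\beta F(b)\le u+b$. Since $u\le\tfrac12\le\beta$,
$$\tfrac12-u=T\ge\int_0^{\beta-u}\Big(1-\frac{u+b}{\beta}\Big)db=\frac{(\beta-u)^2}{2\beta}.$$
This rearranges to $u^2\le\alpha\beta$, or $\Pi\le\Phi(e)$.

**Step 2: The order-independent upper bound.** Let $z(y)=\sum_x\mu(x)\pi(x,y)\in[v,1]$. For $t>0$, define
$$\omega(b)=\begin{cases}1-tb/v,&0\le b\le v/t,\\ \max\{v-tb,-1\},&b>v/t.\end{cases}$$
Consider a deviation that uses $\mu$ and independently draws a bid from the atomless distribution $(1-\omega)/2$. Its mean bid is
$$\int_0^\infty\frac{1+\omega(b)}2\,db=\frac{1+3v}{4t}.$$
Against $(b,y)$, its share is $\tfrac12+\tfrac12z(y)\omega(b)$. We have $z(y)\omega(b)\ge v-tb$: use $z\ge v$ when $\omega\ge0$, and $z\le1$ when $\omega<0$. Condition (1) therefore implies
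$$\tfrac12+\tfrac12(v-tT)-\frac{1+3v}{4t}\le\tfrac12-T .$$
Optimizing over $t$ gives $v+2T\le\sqrt{2T(1+3v)}$. Squaring and substituting $2T=1-\Pi$ yields $\Pi^2\le e\Pi+ev$. The positive root of the corresponding equation is $\Psi(e)$.

**Step 3: Attainment under order independence.** In Structure I, let $m=1-\ell-h\ge0$. Consider the following strategy:

- With probability $h$, use $H$ and bid 0.
- With probability $m$, use $M$ and bid uniformly on $[0,vm]$.
- With probability $\ell$, use $L$ and bid uniformly on $[vm,vm+\ell]$.

As $b\downarrow0$, the net payoffs $s(b,x)-b$ of $H$, $M$, and $L$ against this strategy tend respectively to
$$\tfrac12-\tfrac12(m\zeta+\ell v),\qquad \tfrac12+\tfrac12(h\zeta-mv-\ell v),\qquad \tfrac12+\tfrac12(hv-mv-\ell).$$
The identities $h\zeta=hv-e\ell$ and $vh^2=e\ell(m+h)$ make these three numbers equal. Call their value $u$.

The net payoff of format $x$ has slope $\pi(x,M)/v-1$ on the first interval, $\pi(x,L)-1$ on the second, and $-1$ thereafter. All these slopes are nonpositive. The slope is zero for $M$ on the first interval and for $L$ on both. Since $\pi(H,H)=0$, format $H$ attains $u$ at bid 0. Hence (1) holds, and
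$$\Pi(\ell)=2u=e(1-\ell)+2\sqrt{ev\,\ell(1-\ell)}.$$

This is the quadratic form of the matrix $\left(\begin{smallmatrix}e&\sqrt{ev}\\ \sqrt{ev}&0\end{smallmatrix}\right)$ at the unit vector $(\sqrt{1-\ell},\sqrt\ell)$. The largest eigenvalue is $\Psi(e)$, and it is attained when $\ell/(1-\ell)=ev/\Psi(e)^2$. This value of $\ell$ is at most $v$ because $\Psi(e)\ge e$.

Also $\Pi(\ell)\to e$ as $\ell\downarrow0$, and Lemma 1 attains $e$ itself. Continuity of $\Pi(\ell)$ proves (ii). We note for the next step that $\Pi(v)=1-v^2$, so $1-v^2\le\Psi(e)$.

**Step 4: Attainment in general.** Restricted to $\{H,L\}$, Structure II is the market constructed in the proof of Proposition 4 for $Q(q)=\beta(q-h)^+$. Its equilibrium has $2u=1-\beta(1-h)^2$.

Against this strategy, format $Z$ has share $\beta$ when it bids higher and zero when it bids lower. Its share at bid $b$ is thus at most $\beta F(b)\le\beta h+b$. The inequality $\beta h\le u$ is equivalent to $h^2\le\alpha/\beta$, which holds by construction. The strategy therefore remains an equilibrium when $Z$ is available.

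As $h$ increases from $\alpha/\beta$ to $\sqrt{\alpha/\beta}$, industry profit increases continuously from $1-v^2/\beta\le\Psi(e)$ to $2\sqrt{\alpha\beta}=\Phi(e)$. Together with Step 3, this covers $[e,\Phi(e)]$. ∎

*Proof of Proposition 6.* The function $\Phi$ is increasing on $[0,1]$. So is $\Psi$: its derivative is nonnegative when $e\le\tfrac23$, and for $e>\tfrac23$ nonnegativity reduces to $(3e-1)(e-1)\le0$. A reform satisfies $1-v'\le1-v\le\Pi$. Both upper bounds now follow from Proposition 5.

For attainment, put $e=\Pi$. For (i), let $\pi'$ be Structure II with $h=\sqrt{\alpha/\beta}$. Obtain $\pi$ by lowering $\pi'(Z,H)$ and $\pi'(Z,L)$ to $v$. For (ii), let $\pi'$ be Structure I with the maximizing $\ell$. Obtain $\pi$ by lowering $\pi'(L,L)$ to $v$. In each case, $\pi$ satisfies the hypothesis of Lemma 1, so its industry profit is $e$ by Proposition 1.

Writing $e=1-\cos\phi$ gives $\Phi(e)-e=\sin\phi+\cos\phi-1$, whose maximum is $\sqrt2-1$. The inequality $\Psi(e)-e\le\tfrac13$ is equivalent to $(2e-\tfrac23)^2\ge0$, with equality at $e=\tfrac13$. Finally, $\Phi(e)/e$ and $\Psi(e)/e$ diverge as $e\downarrow0$. ∎

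*The restriction $\pi(x,x)=1$.* Take any of the structures above with $0<v<1$. Replace each format by $k$ copies. Let each copy be fully comparable with itself, and let all other probabilities be inherited from $\pi$.

Against a rival who randomizes uniformly over copies, the effective structure is $\pi^{(k)}$, which adds $(1-\pi(x,x))/k$ to each diagonal entry of $\pi$. Thus an equilibrium of $\pi^{(k)}$, played uniformly over copies, is an equilibrium of the enlarged market. Optimal lotteries in the definition of $v$ lift in the same way, so guaranteed comparability converges to $v$.

Shares under $\pi^{(k)}$ and $\pi$ differ by at most $1/k$. Lemma B.1 then shows that profit converges as well. The construction preserves order independence and the inequality $\pi\le\pi'$. ∎

*Proof of Proposition 7.* Let $\bar\sigma_i$ be the average of the strategies of firm $i$'s rivals. Firm $i$'s payoff is $2/n$ times its duopoly payoff against $\bar\sigma_i$. All firms playing one symmetric duopoly equilibrium strategy is therefore an equilibrium.

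Consider any equilibrium. Let $w_i\ge\alpha>0$ be $n/2$ times firm $i$'s profit. Put $y_i=\mathbb E[1/p_i]\le1/w_i$ and $S=\sum_iy_i$. Every offer with price $p>0$ has share at most $w_i/p$ against $\bar\sigma_i$, with equality $\sigma_i$-almost surely. Integrating against $\sigma_i$ and against $\bar\sigma_i$ gives, respectively,
$$s(\sigma_i,\bar\sigma_i)=w_iy_i,\qquad \frac12\le w_i\,\frac{S-y_i}{n-1}.\tag{13}$$
The two shares within each pair of firms sum to one, so $\sum_iw_iy_i=n/2$. Therefore
$$\frac n2=\sum_iw_iy_i\ge\frac{n-1}2\sum_i\frac{y_i}{S-y_i}\ge\frac n2 ,$$
where the last step is Jensen's inequality for the convex function $y\mapsto y/(S-y)$.

Every inequality in (13) thus binds. Hence $\bar\sigma_i$ is a best response to itself in the duopoly and earns $w_i$. By Proposition 1, $w_i=u$, and the price distribution of $\bar\sigma_i$ is the duopoly distribution $G$.

Writing $G_i$ for firm $i$'s price distribution, we have $\sum_{j\ne i}G_j=(n-1)G$ for every $i$. This implies $G_i=G$ for every $i$. Industry profit is $n\cdot(2/n)u=2u$. ∎
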